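\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
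\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fr}{\mathfrak r}
\newcommand{\e}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deformations of associative submanifolds asymptotic to obstructed holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local structure of the moduli space of associative submanifolds with cylindrical ends in an asymptotically cylindrical $G_2$-manifold. The asymptotic cross section may be any embedded holomorphic curve, and no rate of convergence is assumed. The moduli space is locally cut out of a finite-dimensional Lagrangian submanifold by a Kuranishi map and by the stable set of a Hamiltonian flow. This removes the Morse--Bott hypothesis from a theorem of Bera. When that hypothesis fails, there are slowly converging ends, and they form a space with the cohomology of a Milnor fibre. We also construct a complete associative submanifold in the cylinder over a quintic threefold whose ends converge no faster than $1/|t|$.
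\end{abstract}

\section{Introduction}

Proposals for counting associative submanifolds of $G_2$-manifolds \cite{Joy,DW} lead to the question of how these submanifolds behave when the ambient space is stretched along a Calabi--Yau $3$-fold $Z$. The pieces are asymptotically cylindrical (ACyl) $G_2$-manifolds, and the associatives in them are asymptotic to cylinders over holomorphic curves $\Sigma\subset Z$. Bera proved a gluing theorem for such associatives \cite{Ber22} and developed their deformation theory \cite{Ber25}.

The main theorem of \cite{Ber25} concerns the moduli space $\cM_{\rm ACyl}$ of associatives that converge exponentially to a cylinder, with the cross section free to move. It gives a Kuranishi model of virtual dimension $d/2$, where $d=\dim_\R H^0(N\Sigma)$, provided that $\Sigma$ is Morse--Bott, that is, all its infinitesimal deformations integrate. For other curves, a remark in \cite{Ber25} treats one stratum of the moduli space of curves at a time, without describing how the pieces fit together. A second remark sketches why, in the unobstructed Morse--Bott case, the cross sections should sweep out a Lagrangian submanifold. The Morse--Bott hypothesis cannot simply be deleted: the conclusion of the theorem fails for the cylinder over every curve that is not Morse--Bott (Example~\ref{ex:cyl}).

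In this article we drop both the Morse--Bott hypothesis and the assumption of exponential decay. Let $\cM\supset\cM_{\rm ACyl}$ be the moduli space of associatives that converge, at no prescribed rate, to the cylinder over an embedded holomorphic curve. To such a curve $\Sigma$ we attach a ball $B_\e\subset H^0(N\Sigma)$ with a symplectic form and a Hamiltonian vector field $X$. The zeros of $X$ are the holomorphic curves near $\Sigma$, and each trajectory in its stable set $\cS\subset B_\e$ converges to one of them. Our main result, Theorem~\ref{thm:main}, states that every $P\in\cM$ with cross section $\Sigma$ has a neighbourhood homeomorphic to
\[
\Lambda\cap(\cS\times\R^n),\qquad\text{where }\Lambda\subset B_\e\times T^*\R^n\text{ is a Lagrangian submanifold.}
\]
Here $\R^n$ is the zero section, and $n$ is the dimension of the space of exponentially decaying infinitesimal deformations of $P$. The subspace $\cM_{\rm ACyl}$ corresponds to the trajectories that converge exponentially, so all its strata appear in one chart. In general $\Lambda$ is of class $C^k$, for any finite $k$ chosen in advance. If $\Sigma$ is Morse--Bott, then $\cS=B_\e$ and $\Lambda$ is smooth. In that case we recover the Kuranishi model of \cite{Ber25}, and obtain the Lagrangian property whether or not $P$ is obstructed.

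The new ingredient $\cS$ is described in Theorem~\ref{thm:ends}. The curves near $\Sigma$ are the critical points of a holomorphic function $W$, and $\Sigma$ is Morse--Bott exactly when $W=0$. Otherwise $\cS$ has empty interior, and there are associative ends that decay like $t^{-1/(m-2)}$, where $m$ is the order of vanishing of $W$. The space of all slowly converging ends has the \v Cech cohomology of the Milnor fibre of $W$. Slow convergence also occurs for complete associatives. Theorem~\ref{thm:quintic} gives one in $\R\times Z$, where $Z$ is a quintic threefold with a Ricci-flat metric. Thus $\cM$ can be strictly larger than $\cM_{\rm ACyl}$.

Several ideas come from earlier work. The use of a centre manifold and a thickened moduli space follows the treatment of instantons by Morgan, Mrowka and Ruberman \cite{MMR}; see also \cite{Tau}, and \cite{Mie} for Hamiltonian centre manifolds. We thicken by adding a confining potential to the Hamiltonian. This keeps the equation variational, and is the reason that $\Lambda$ is Lagrangian. The gradient flow picture is from \cite{DT,DS}, and the function $W$ is studied in \cite{Cle}. The relation between integrability and rates of convergence goes back to \cite{AA,Sim,AS}; see \cite{CH} for recent results. The cohomology computation adapts an argument of Nowel and Szafraniec \cite{NS}. Associatives in $\R\times Z$ with fixed exponential rates are also studied by Weytens \cite{Wey}.

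\paragraph{Convention.} Throughout, $\gamma\in(0,1)$ is a fixed H\"older exponent, $\chi\colon\R\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and $\chi_T=\chi(\cdot-T)$.

\section{Preliminaries}

\subsection{Weakly ACyl associative submanifolds}

Let $(Z,J,\omega,\Omega)$ be a compact Calabi--Yau $3$-fold, not necessarily connected. The product $G_2$-structure on $\R\times Z$ and its dual $4$-form are
\[
\phi_0=dt\wedge\omega+\Re\Omega,\qquad \psi_0=\tfrac12\omega^2-dt\wedge\Im\Omega .
\]
Let $(Y,\phi)$ be an \textbf{ACyl $G_2$-manifold} with cross section $Z$ and rate $\nu<0$. Thus $\phi$ and $\psi=*\phi$ are closed, and the complement of a compact set is identified with $\R^+\times Z$ so that $\phi-\phi_0$, $\psi-\psi_0$ and all their derivatives are $O(e^{\nu t})$. The cylinder $\R\times Z$ is an example, with cross section $(Z,\omega,\Omega)\sqcup(Z,-\omega,\bar\Omega)$. An oriented embedded $3$-dimensional submanifold is \textbf{associative} if $\phi$ calibrates it.

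We identify a tubular neighbourhood of a submanifold with a fibrewise convex open subset of its normal bundle, and write $\Gamma_u$ for the graph of a section $u$. On cylinders we use translation invariant tubular neighbourhoods.

\begin{definition}
An associative $P\subset Y$ is \textbf{weakly ACyl}, with cross section a closed embedded holomorphic curve $\Sigma\subset Z$, if outside a compact set it is the graph of a section $\alpha$ of $N\Sigma$ over $(T_0,\infty)\times\Sigma$, and $\alpha$ and all its derivatives tend to $0$ as $t\to\infty$. It is \textbf{ACyl} if they are all $O(e^{\mu t})$ for some $\mu<0$. The curve $\Sigma$ may be disconnected.
\end{definition}

\subsection{The associative equation for graphs}\label{sec:graphs}

Let $M\subset Y$ be an oriented $3$-dimensional submanifold with a tubular neighbourhood, and choose metrics on $M$ and $NM$. Sections of $NM$ extend to fibrewise constant vertical vector fields, which commute. As in \cite[\S5]{Ber25}, define a first order differential operator $\fF$ by
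\[
\inp{\fF(u)}{a}_{L^2}=\int_{\Gamma_u}\iota_a\psi,\qquad a\in C_c^\infty(NM).
\]
A graph that is $C^1$-close to an associative is itself associative if and only if $\fF(u)=0$. In that case $d\fF_u$ is, up to bundle isomorphisms, the Fueter operator of $\Gamma_u$, which is elliptic \cite[\S5]{McL}. Associatives are minimal. Hence $C^{1,\gamma}$ solutions are smooth and satisfy interior estimates of every order.

\begin{lemma}[Green's formula]\label{lem:green}
Let $M'\subset M$ be a compact domain with smooth boundary, and let $u,a,a'$ be of class $C^1$. Then
\[
\int_{M'}\inp{d\fF_ua}{a'}-\inp{d\fF_ua'}{a}=-\int_{\Gamma_u|_{\partial M'}}\iota_{a'}\iota_a\psi .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $C^1$, so we may take the sections smooth. The integrand on the left is the pull-back to $\Gamma_u$ of $\mathcal L_a\iota_{a'}\psi-\mathcal L_{a'}\iota_a\psi$. Since $[a,a']=0$ and $d\psi=0$, this form equals $-d\iota_{a'}\iota_a\psi$.
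\end{proof}

\section{Holomorphic curves and the superpotential}\label{sec:curves}

Fix a closed embedded holomorphic curve $\Sigma\subset Z$. In this section we write the associative equation near $\R\times\Sigma$ as a flow and describe its stationary points. We denote the $C^{j,\gamma}$ norm on sections of $N\Sigma$ by $\|\cdot\|_j$.

We use a tubular neighbourhood map of $\Sigma$ that is holomorphic on each fibre. It is obtained as the holomorphic part of the exponential map; compare \cite{Dem}. Namely, the Calabi--Yau metric is real analytic, so in a holomorphic chart the normal exponential map is a convergent power series in the fibre variables $(\zeta,\bar\zeta)$. Setting $\bar\zeta=0$ commutes with holomorphic changes of chart, and leaves the derivative along the zero section unchanged.

\begin{definition}
For a $C^1$-small section $u$ of $N\Sigma$ set
\[
\cW(u)=f(u)+ih(u):=\int_0^1\!\!\int_{\Gamma_{su}}\iota_u\Omega\,ds,\qquad
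\bom_u(a,a'):=\int_{\Gamma_u}\iota_{a'}\iota_a\tfrac12\omega^2 .
\]
\end{definition}

Since $\Omega$ and $\omega^2$ are closed, $d\cW_u(a)=\int_{\Gamma_u}\iota_a\Omega$, and $\bom$ is a closed $2$-form. We have $\bom_u(a,a')=\inp{\cJ(u)a}{a'}_{L^2}$, where the endomorphism $\cJ(u)$ of $N\Sigma$ is a smooth function of the $1$-jet of $u$ and $\cJ(0)=J$. Let $\nabla f$ and $\nabla h$ denote the $L^2$ gradients. The Hamiltonian vector field of $h$ is
\[
\cV(u):=\cJ(u)^{-1}\nabla h(u).
\]

\begin{prop}\label{prop:flow}
\begin{enumerate}
\item $\cV(u)=\mathsf M(u)\nabla f(u)$, where the endomorphism $\mathsf M(u)$ is a smooth function of the $1$-jet of $u$ and $\mathsf M(0)=1$. Moreover, $\cV(u)=0$ if and only if $\Gamma_u$ is holomorphic.
\item The operator $\fF$ of $\R\times\Sigma\subset(\R\times Z,\phi_0)$ is $\fF_0(u)=-\cJ(u)\big(\partial_tu-\cV(u)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
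Let $e_1,e_2$ span a tangent plane of $\Gamma_u\subset Z$. The covector $\eta=\Omega(\cdot,e_1,e_2)$ is complex linear and annihilates this plane. So for vertical $a$ we have $\Im\eta(a)=-\Re\eta(J_ua)$, where $J_ua$ is the vertical projection of $Ja$ along $T\Gamma_u$. Hence $\nabla h=-J_u^*\nabla f$, and $\mathsf M=-\cJ^{-1}J_u^*$. Also $\nabla f(u)=0$ if and only if $\eta=0$ everywhere, which says that the tangent planes are complex lines. Part (ii) follows from
\[
\psi_0(a,\partial_t+\dot u,e_1,e_2)=-\tfrac12\omega^2(\dot u,a,e_1,e_2)+\Im\Omega(a,e_1,e_2).\qedhere
\]
\end{proof}

Let $A$ be the linearization of $\nabla f$, or equivalently of $\cV$, at $0$. By \cite[\S3]{Ber25}, $A=J\bD_\Sigma$, where $\bD_\Sigma$ is the Dirac operator of $N\Sigma$. It is elliptic, self-adjoint and $J$-antilinear, and its kernel is
\[
K:=H^0(N\Sigma),\qquad d:=\dim_\R K .
\]
We give $K$ the $L^2$ norm $|\cdot|$, and write $B_r\subset K$ for the open ball of radius $r$. Let $\Pi$ be the $L^2$ projection onto $K$, and let $\Pi^\perp=1-\Pi$.

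The map $u\mapsto d\cW_u$ is holomorphic by our choice of tubular neighbourhood. Hence $\nabla f\colon C^{1,\gamma}\to C^{0,\gamma}$ is antiholomorphic. By the implicit function theorem, the small solutions of $\Pi^\perp\nabla f(u)=0$ are parametrized by a holomorphic map $\kappa(\xi)=\xi+O(|\xi|^2)$, defined near $0\in K$, with $\Pi\kappa(\xi)=\xi$.

\begin{definition}
The \textbf{superpotential} of $\Sigma$ is the holomorphic function $W:=\cW\circ\kappa$.
\end{definition}

We have $W=O(|\xi|^3)$ and $\nabla\Re W=\nabla f\circ\kappa$. So $\kappa$ identifies the critical set of $W$ with a neighbourhood of $\Sigma$ in the moduli space $\cM^{\rm hol}_Z$ of holomorphic curves. The curve $\Sigma$ is \textbf{Morse--Bott} if the Kuranishi map $\nabla f\circ\kappa$ vanishes identically, that is, if $W=0$.

The last inequality in the next lemma is a version of the \L ojasiewicz--Simon inequality \cite{Sim}.

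\begin{lemma}\label{lem:LS}
There are $C>0$ and $\theta\in(0,\frac12]$ such that, if $\|u\|_1$ is small, $\xi=\Pi u$ and $v=u-\kappa(\xi)$, then
\begin{gather*}
\|v\|_1\le C\|\Pi^\perp\nabla f(u)\|_0,\qquad |\Pi\nabla f(u)-\nabla\Re W(\xi)|\le C\|v\|_1,\\
|f(u)-\Re W(\xi)|\le C\|v\|_1^2,\qquad |f(u)|^{1-\theta}\le C\|\nabla f(u)\|_0 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\nabla f(u)-\nabla f(\kappa(\xi))=Av+O(\|u\|_1\|v\|_1)$ in $C^{0,\gamma}$, and $A$ is invertible on $K^\perp$. This gives the first two estimates. The third holds because $df_{\kappa(\xi)}(v)=0$. The fourth follows from these and the inequality $|W|^{1-\theta}\le C|dW|$, which holds near $0$ by \cite{Loj}.
\end{proof}

\section{Associative ends near a holomorphic curve}\label{sec:ends}

In this section we reduce the flow $\partial_tu=\cV(u)$ to finite dimensions and prove Theorem~\ref{thm:ends}. Fix an integer $k\ge2$. Let $\sigma$ be the least absolute value of a nonzero eigenvalue of $A$, and fix
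\[
0<2\delta<\min(\sigma,|\nu|),\qquad \lambda:=\delta/(k+2).
\]
A small parameter $\e>0$ is chosen after these. Constants $C$ are independent of $\e$, while constants $C_\e$ may depend on it.

\subsection{A Hamiltonian centre manifold}

For a section $u$ over $\R\times\Sigma$, let $|u|_{j,t}$ be its $C^{j,\gamma}$ norm on the slab $[t,t+1]\times\Sigma$. The spaces $C^{j,\gamma}_\mu$ and $C^{j,\gamma}_{\pm\mu}$ have the norms $\sup_te^{-\mu t}|u|_{j,t}$ and $\sup_te^{-\mu|t|}|u|_{j,t}$ respectively. The projection $\Pi$ acts on each slice. Let $\Pi_\pm$ be the positive and negative spectral projections of $A$, and put
\begin{gather*}
G^\perp r(t)=\int_{-\infty}^te^{(t-s)A}\Pi_-r(s)\,ds-\int_t^\infty e^{(t-s)A}\Pi_+r(s)\,ds,\\
Gr=G^\perp r+\int_0^t\Pi r,\qquad G_\infty r=G^\perp r-\int_t^\infty\Pi r .
\end{gather*}
The spectral theorem and interior Schauder estimates give $|G^\perp r|_{1,t}\le C\sum_{j\in\mathbf Z}e^{-\sigma|j|}|r|_{0,t+j}$. A $K^\perp$-valued solution of $\partial_tv=Av$ that is $O(e^{2\delta|t|})$ vanishes. So for $0<\mu\le2\delta$, the operator $G\colon C^{0,\gamma}_{\pm\mu}\to C^{1,\gamma}_{\pm\mu}$ is a bounded right inverse of $\partial_t-A$, and $G_\infty\colon C^{0,\gamma}_{-\mu}\to C^{1,\gamma}_{-\mu}$ is its bounded inverse.

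We modify the equation twice. First, we add to $h$ the confining potential $b\circ\Pi$:
\[
b(\xi):=\e^{5/2}\chi(|\xi|/\e-1),\qquad \hat\cV(u):=\cJ(u)^{-1}\big(\nabla h(u)+\nabla b(\Pi u)\big).
\]
This changes nothing where $|\Pi u|\le\e$. Second, we cut off the nonlinearity where $|\Pi u|\ge3\e$:
\[
R(u):=\big(1-\chi(|\Pi u|/\e-3)\big)\Pi u+\Pi^\perp u,\qquad Q:=(\hat\cV-A)\circ R .
\]
Consider the convex set
\[
\cB:=\{u\in C^{1,\gamma}_{\rm loc}(\R\times\Sigma):\ |\partial_t\Pi u|_{0,t}\le\e\text{ and }|\Pi^\perp u|_{1,t}\le\e\text{ for all }t\}.
\]
For $u\in\cB$ we have $|R(u)|_{1,t}\le C\e$ and $|dR_ua|_{1,t}\le C|a|_{1,t}$. The map $\cV-A$ vanishes to second order at $0$, and $|d^jb|\le C\e^{5/2-j}$. Therefore, on $\cB$,
\begin{equation}\label{eq:Q}
|Q(u)|_{0,t}\le C\e^{3/2},\qquad |dQ_ua|_{0,t}\le C\e^{1/2}|a|_{1,t},\qquad |d^jQ_u|\le C_\e\quad(j\le k+2),
\end{equation}
where the last norm is that of a multilinear map on any slab.

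\begin{prop}\label{prop:centre}
Let $\e$ be small. For each $\xi\in K$ there is a unique $U_\xi\in\cB$ with $\partial_tU_\xi=AU_\xi+Q(U_\xi)$ and $\Pi U_\xi(0)=\xi$. On each slab it is a $C^{k+1}$ function of $\xi$, and
\begin{equation}\label{eq:dU}
|\partial_\xi^jU_\xi|_{1,t}\le C_\e e^{j\lambda|t|},\qquad 1\le j\le k+1 .
\end{equation}
The derivative $\partial_\xi U_\xi(\eta)$ is the unique solution $a\in C^{1,\gamma}_{\pm\lambda}$ of $a=\eta+G\,dQ_{U_\xi}a$.
\end{prop}

\begin{proof}
For $U\in\cB$ the two conditions are equivalent to $U=\xi+GQ(U)$. The set $\cB$ is closed in $C^{1,\gamma}_{\pm\lambda}$. By \eqref{eq:Q}, the right hand side maps $\cB$ to itself and is a contraction. This gives $U_\xi$.

To prove differentiability, put $\beta_\tau(t)=1-\chi_\tau(|t|)$ for $\tau\ge1$, and let $U^\tau_\xi\in\cB$ be the solution of $U=\xi+G\beta_\tau Q(U)$. The nonlinearity now depends only on the restriction of $U$ to a compact set. So $U^\tau_\xi$ is smooth in $\xi$ by the implicit function theorem. Its first derivative is bounded in $C^{1,\gamma}_{\pm\lambda}$. For $j\ge2$, the section $(1-G\beta_\tau dQ)\partial^j_\xi U^\tau$ is a sum of terms
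\[
G\beta_\tau\,d^iQ(\partial_\xi^{j_1}U^\tau,\dots,\partial_\xi^{j_i}U^\tau),\qquad i\ge2,\quad j_1+\dots+j_i=j .
\]
For small $\e$, the operator $G\beta_\tau dQ$ has norm at most $\frac12$ on $C^{1,\gamma}_{\pm j\lambda}$ for $1\le j\le k+2$. By induction, $U^\tau_\xi$ satisfies \eqref{eq:dU} for $j\le k+2$, uniformly in $\tau$.

The contraction estimate also gives $U_\xi^\tau-U_\xi=O(e^{-\lambda\tau})$ in $C^{1,\gamma}_{\pm\lambda}$, uniformly in $\xi$. By interpolation, Banach space valued maps that converge uniformly and have bounded derivatives up to order $k+2$ converge in $C^{k+1}$. The remaining claims follow on letting $\tau\to\infty$.
\end{proof}

\begin{definition}
Set $c(\xi):=U_\xi(0)$ and $X(\xi):=\Pi Q(c(\xi))$, and let $\Phi_t$ be the flow of $X$. On $B_{3\e}$ set
\[
\omega_c:=c^*\bom,\qquad F:=f\circ c,\qquad H:=h\circ c .
\]
The \textbf{stable set} is $\cS:=\{\xi\in K:\sup_{t\ge0}|\Phi_t\xi|<\e\}$.
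\end{definition}

Uniqueness and translation invariance give $U_\xi(t+\cdot)=U_{\Phi_t\xi}$. In particular $U_\xi(t)=c(\Phi_t\xi)$, and $dc(X)=\hat\cV\circ c$ on $B_{3\e}$. The fixed point equations show that $c(0)=0$, that $dc_0$ is the inclusion of $K$, and that
\begin{equation}\label{eq:c}
\Pi c(\xi)=\xi,\qquad\|c(\xi)-\xi\|_1\le C\e^{3/2},\qquad\|dc_\xi\eta-\eta\|_1\le C\e^{1/2}|\eta| .
\end{equation}

\begin{prop}\label{prop:dyn}
For small $\e$ the following hold.
\begin{enumerate}
\item The form $\omega_c$ is symplectic and $\iota_X\omega_c=d(H+b)$ on $B_{3\e}$.
\item If $\xi\in B_\e$, then $\Phi_t\xi\in B_{2\e}$ for all $t$. Hence $\partial_tU_\xi=\hat\cV(U_\xi)$ and $|U_\xi|_{1,t}\le C\e$.
\item The zeros of $X$ in $B_\e$ are the critical points of $W$. At these points $c=\kappa$ and $F=H=0$.
\item On $B_\e$ we have $dF(X)\ge\frac12|X|^2$ and $|F|^{1-\theta}\le C|X|$. A trajectory segment in $B_\e\cap\{F\le0\}$ that starts at $\xi$ has length at most $C|F(\xi)|^\theta$.
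\item For $\xi\in\cS$, the trajectory $\Phi_t\xi$ converges to a zero $\xi_\infty$ of $X$. If $\xi_j\to\xi$ in $\cS$, then $\sup_{t\ge0}|U_{\xi_j}-U_\xi|_{1,t}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:c}, the closed form $\omega_c$ is close to $\inp{J\cdot}{\cdot}$. The formula is the pull-back of $\iota_{\hat\cV}\bom=d(h+b\circ\Pi)$.

(ii) The Hessian of $h$ at $0$ is $JA$, which annihilates $K$. So $|h(u)|\le C(\|\Pi^\perp u\|_1^2+\|u\|_1^3)$, and $|H|\le C\e^3$ on $B_{3\e}$. The conserved quantity $H+b$ is thus at most $C\e^3$ on $B_\e$, and at least $\e^{5/2}-C\e^3$ on $\partial B_{2\e}$.

(iii) If $X(\xi)=0$, then $\cV(c(\xi))=0$, so $c(\xi)=\kappa(\xi)$ and $dW(\xi)=0$. Conversely, if $dW(\xi)=0$, the constant path $\kappa(\xi)$ is a solution in $\cB$, so it equals $U_\xi$. Finally, $W$ vanishes at its critical points near $0$.

(iv) At $c(\xi)$, Proposition~\ref{prop:flow} gives
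\[
dF(X)=\inp{\nabla f}{\cV}_{L^2}\ge\tfrac12\|\cV\|_{L^2}^2\ge\tfrac12|X|^2,\qquad\|\nabla f\|_0\le C\|dc(X)\|_0\le C|X| .
\]
Now apply Lemma~\ref{lem:LS}. Along a trajectory with $F<0$ we get $-\frac{d}{dt}|F|^\theta\ge|X|/C$, which bounds the length.

(v) Along the trajectory $F$ is bounded and nondecreasing, so $\liminf|X|=0$. By (iv), $F\to0$, and the length after time $t_0$ is at most $C|F(\Phi_{t_0}\xi)|^\theta$. This proves convergence. For large $t_0$ the bound is small for $\xi$, and hence also for $\xi_j$ with $j$ large. So $\Phi_t\xi_j\to\Phi_t\xi$ uniformly in $t\ge0$. The last claim follows from $U_\xi(t+\cdot)=U_{\Phi_t\xi}$.
\end{proof}

\subsection{The asymptotic trajectory of an associative end}

On the end of $Y$ we have $\fF=\fF_0+\fr$. As maps on the slab $[t,t+1]\times\Sigma$, the operator $\fr$ and all its derivatives are $O(e^{\nu t})$.

\begin{lemma}\label{lem:phase}
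Given a small $\e$, there are $\e_1\in(0,\e)$ and $T_1$ with the following property. Let $T\ge T_1$, and let $u$ solve $\fF(u)=0$ on $[T,\infty)\times\Sigma$ with $\sup_{t\ge T}|u|_{1,t}<\e_1$. Then $|\Pi u|<\e$, and there is $\xi\in\cS$ with
\begin{equation}\label{eq:phase}
|u(T+\cdot)-U_\xi|_{1,t}\le\e e^{-2\delta t}\qquad(t\ge1).
\end{equation}
It is the only $\xi\in K$ for which the left hand side is $O(e^{-\delta t})$, and it depends continuously on $u\in C^{1,\gamma}_{\rm loc}$.
\end{lemma}

\begin{proof}
For small $\e_1$ the section $\tilde u=\chi\,u(T+\cdot)$ lies in $\cB$, and $|\Pi u|<\e/2$. The error $r=(\partial_t-A)\tilde u-Q(\tilde u)$ vanishes for $t\le0$, and is the translate of $\cJ(u)^{-1}\fr(u)$ for $t\ge1$. Its norm in $C^{0,\gamma}_{-2\delta}$ is therefore at most $C(\e_1+e^{\nu T})$. On the closed set $\{z\in C^{1,\gamma}_{-2\delta}:\tilde u-z\in\cB\}$ consider the map
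\[
z\longmapsto z'=G_\infty\big(r+Q(\tilde u)-Q(\tilde u-z)\big).
\]
We have $(\partial_t-A)(\tilde u-z')=Q(\tilde u-z)$, and hence $\Pi^\perp(\tilde u-z')=G^\perp Q(\tilde u-z)$. By \eqref{eq:Q}, $\tilde u-z'\in\cB$ and the map is a contraction. Its fixed point $z$ has norm at most $C(\e_1+e^{\nu T})$, and $\tilde u-z=U_\xi$ for some $\xi$. For small $\e_1$ and large $T$, this gives $\xi\in\cS$ and \eqref{eq:phase}.

By \eqref{eq:dU}, applied to $\Phi_{-t}$, we have $|\xi-\xi'|\le C_\e e^{\lambda t}|\Phi_t\xi-\Phi_t\xi'|$. Since $\lambda<\delta$, this proves uniqueness. If $u_j\to u$, the corresponding $\xi_j$ are bounded, and each of their accumulation points satisfies \eqref{eq:phase} for $u$. Hence $\xi_j\to\xi$.
\end{proof}

\subsection{Slowly converging ends}

Let $\mathcal T_\Sigma$ be the set of nonconstant trajectories of $X$ that converge to $0$ as $t\to\infty$. Since $dX_0=0$, none of them converges exponentially, and distinct solutions tending to $0$ cannot approach each other exponentially. By Lemma~\ref{lem:phase}, $\mathcal T_\Sigma$ is therefore the set of associative ends in $\R\times Z$ that converge to $\R\times\Sigma$ but not exponentially, taken up to translation and exponentially small differences. We topologize it as a subset of the level set $\{F=-\eta\}$, for small $\eta>0$.

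If $W\ne0$, then on a small sphere about $0$ the map $W/|W|$ is a fibration of the complement of $W^{-1}(0)$ over $S^1$ \cite[Theorem 4.8]{Mil}. Its fibre is the \textbf{Milnor fibre} ${\rm MF}_W$.

\begin{theorem}\label{thm:ends}
If $\Sigma$ is Morse--Bott, then $X=0$ and $c=\kappa$ on $B_\e$, and $\cS=B_\e$. Otherwise, let $m\ge3$ be the order of vanishing of $W$ at $0$. Then:
\begin{enumerate}
\item $\cS$ has empty interior;
\item there is $\xi\in\cS$ for which $\|U_\xi(t)\|_1$ is comparable to $t^{-1/(m-2)}$ as $t\to\infty$;
\item $\mathcal T_\Sigma$ is compact, and $\check H^*(\mathcal T_\Sigma;\mathbf Z)\cong H^*({\rm MF}_W;\mathbf Z)$.
\end{enumerate}
In particular, $\Sigma$ is Morse--Bott if and only if every associative end in $\R\times Z$ that converges to $\R\times\Sigma$ does so exponentially.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:dyn}(iii). Assume $W\neq0$.

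(i) The function $H$ is conserved in $B_\e$ and vanishes at the zeros of $X$, so it vanishes on $\cS$. On an open subset of $\cS$ we would have $X=0$, hence $dW=0$. This would force $W=0$.

For the other parts we compare $X$ with $W$ near $0$. Here the implied constants may depend on $\e$. Since $c$ and $\Pi^\perp dc$ are $O(|\xi|)$, we have
\[
\nabla f(c)=\mathsf M(c)^{-1}dc(X)=X+O(|\xi||X|)\quad\text{in }C^{0,\gamma}.
\]
Lemma~\ref{lem:LS} gives $\|c-\kappa\|_1=O(|\xi||X|)$, and then
\begin{equation}\label{eq:compare}
\nabla\Re W-X,\ \ \nabla F-X,\ \ \nabla H-JX=O(|\xi||X|),\qquad F-\Re W=O(|\xi|^2|X|^2).
\end{equation}

(ii) Let $W_m$ be the leading homogeneous part of $W$, and let $g$ be the restriction of $\Re W_m$ to the unit sphere. In polar coordinates $\xi=r\vartheta$, the flow is
\[
\dot r=r^{m-1}\big(m\,g(\vartheta)+O(r)\big),\qquad\dot\vartheta=r^{m-2}\big(\nabla g(\vartheta)+O(r)\big).
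\]
As $W_m$ is holomorphic, $g$ takes both signs. Choose a regular value $-a\in(\min g,0)$, and put $\Delta=\{g\le-a\}$. Consider the cone $\{0<r\le r_0,\ \vartheta\in\Delta\}$ with $r_0$ small. In it $-\dot r$ is comparable to $r^{m-1}$, and along $\vartheta\in\partial\Delta$ the field $X$ points strictly outwards. If every trajectory starting in $r_0\Delta$ left the cone, the direction of its exit point would define a retraction $\Delta\to\partial\Delta$. A nonempty compact manifold does not retract onto its boundary. So some trajectory stays in the cone, and it decays at the stated rate.

(iii) Choose $\eta$ with $C\eta^\theta<\e/4$, where $C$ is the constant in the length bound of Proposition~\ref{prop:dyn}(iv). On $N=B_{\e/2}\cap\{-\eta\le F<0\}$, let $\pi(\xi)$ be the limit of the forward trajectory of $\xi$ as $F$ increases to $0$. By the length bound, $\pi$ is a uniform limit of continuous maps, and $|\pi(\xi)-\xi|\le C|F(\xi)|^\theta$. For $0\le r\le\e/4$ and $0<s\le\eta$ put
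\[
\mathcal T_r=N\cap\{F=-\eta,\ |\pi|\le r\},\qquad N_{r,s}=N\cap\{F\ge-s,\ |\pi|\le r\}.
\]
The sets $\mathcal T_r$ are compact and decrease to $\mathcal T_0=\mathcal T_\Sigma$. The flow identifies $N_{r,s}$ with $\mathcal T_r\times[-s,0)$. The families $N_{r,s}$ with $r>0$ and $B_\rho\cap\{F<0\}$ with $\rho>0$ are mutually cofinal. By continuity of \v Cech cohomology,
\begin{equation}\label{eq:cech}
\check H^*(\mathcal T_\Sigma)\cong\varinjlim_{\rho\to0}H^*(B_\rho\cap\{F<0\}).
\end{equation}

We replace $F$ by $\Re W$ using Kuo's method \cite{Kuo}. For $s\in[0,1]$ let $F_s=\Re W+s(F-\Re W)$. By \eqref{eq:compare}, $|\nabla F_s|$ is comparable to $|X|$ near $0$. So the time dependent vector field
\[
-(F-\Re W)\,\nabla F_s/|\nabla F_s|^2
\]
is $C^1$ away from $X^{-1}(0)$, and is bounded by a multiple of the distance to $X^{-1}(0)$. Extended by zero, it has a unique and continuous flow, along which $F_s$ is constant. The time one map is a germ of a homeomorphism of $(K,0)$ taking $\{\Re W<0\}$ to $\{F<0\}$.

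Finally, by the local conic structure of semianalytic sets, the sets $B_\rho\cap\{\Re W<0\}$ for small $\rho$ are compatibly homotopy equivalent to $\{\Re W<0\}$ in a small sphere. This is the part of the Milnor fibration over an open half circle, so it is homotopy equivalent to ${\rm MF}_W$.
\end{proof}

\section{Linear analysis on weakly ACyl associative submanifolds}\label{sec:linear}

Let $P$ be a weakly ACyl associative with cross section $\Sigma$. Cutting off $\alpha$ far along the end gives a submanifold $P_C$ that agrees with $\R^+\times\Sigma$ for large $t$; compare \cite[\S5]{Ber25}. Choose a tubular neighbourhood of $P_C$ that agrees on the end with the one from Section~\ref{sec:curves}, and in which $P$ is a graph. We again write $P=\Gamma_\alpha$. Give $P_C$ and $NP_C$ metrics that are the product metrics on the end. The spaces $C^{j,\gamma}_\mu$ on $P_C$ are defined as before, with $t\ge0$ and the compact part counted as one slab.

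The operator $L:=d\fF_\alpha$ is elliptic, and it is formally self-adjoint by Lemma~\ref{lem:green}. Its coefficients converge with all derivatives to those of $L_\infty=-J(\partial_t-A)$, but at no particular rate.

We use the following consequence of Lockhart--McOwen theory \cite{LM}, recorded in \cite[\S4]{Ber25}. A formally self-adjoint first order elliptic operator that equals $L_\infty$ for large $t$ is Fredholm from $C^{1,\gamma}_\mu$ to $C^{0,\gamma}_\mu$, with index $-d/2$, for $-\sigma<\mu<0$.

\begin{prop}\label{prop:fredholm}
For $-\delta\le\mu<0$, the operator $L\colon C^{1,\gamma}_\mu\to C^{0,\gamma}_\mu$ is Fredholm of index $-d/2$. If $w\in C^{1,\gamma}_\mu$ and $Lw\in C^{0,\gamma}_{-\delta}$, then $w\in C^{1,\gamma}_{-\delta}$.
\end{prop}

\begin{proof}
For large $\tau$, a Neumann series inverts $L_\infty+\chi_\tau(L-L_\infty)$ on $\R\times\Sigma$ for both weights $\mu$ and $-\delta$. The two inverses agree where both are defined. Applying this to $\chi_{\tau+1}w$ proves the second claim. Patching the inverse with an interior parametrix shows that $L$ is Fredholm. The same holds along the segment from $L$ to
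\[
L-\tfrac12\big(\chi_\tau(L-L_\infty)+(L-L_\infty)\chi_\tau\big),
\]
and this last operator has index $-d/2$ by the result just quoted.
\end{proof}

\begin{definition}
Let $\cO$ be the space of exponentially decaying solutions of $Lw=0$, and let $n:=\dim\cO$.
\end{definition}

By Proposition~\ref{prop:fredholm}, $\cO$ is the kernel of $L$ on $C^{1,\gamma}_{-\delta}$. Choose $e_1,\dots,e_n\in C_c^\infty(NP_C)$ whose $L^2$ pairings with $\cO$ form a basis of $\cO^*$. They are linearly independent modulo $L(C^{1,\gamma}_{-\delta})$, because this image is orthogonal to $\cO$. So the image has a complement in $C^{0,\gamma}_{-\delta}$ of the form
\[
E=\operatorname{span}(e_1,\dots,e_n)\oplus E',\qquad\dim E'=d/2 .
\]

\begin{lemma}\label{lem:iso}
For $-\delta\le\mu<0$, the following map is an isomorphism:
\[
\bL\colon C^{1,\gamma}_\mu\oplus E\to C^{0,\gamma}_\mu\oplus\R^n,\qquad\bL(w,e)=\big(Lw-e,\ (\inp{w}{e_i}_{L^2})_i\big).
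\]
\end{lemma}

\begin{proof}
Its index is zero. If $\bL(w,e)=0$, then $w\in C^{1,\gamma}_{-\delta}$ by Proposition~\ref{prop:fredholm}. Hence $e=0$ and $w\in\cO$, and so $w=0$.
\end{proof}

\section{Moduli space of weakly ACyl associative submanifolds}

\begin{definition}
The \textbf{moduli space} $\cM$ is the set of weakly ACyl associatives in $Y$, with the \textbf{uniform $C^\infty$-topology}. A basic neighbourhood of $P=\Gamma_\alpha$ consists of those $\Gamma_u\in\cM$ for which $u-\alpha$ is small in an unweighted $C^j$ norm on $P_C$. The ACyl associatives form a subspace $\cM_{\rm ACyl}$.
\end{definition}

The transition maps between two such graph descriptions have bounded derivatives of all orders, so the choices do not matter. By interior estimates and interpolation, the unweighted $C^{1,\gamma}$ norm defines the same topology on $\cM$.

We write points of $T^*\R^n$ as $(y,p)$, and identify $\R^n$ with the zero section $\{p=0\}$.

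\begin{theorem}\label{thm:main}
Let $P\in\cM$ have cross section $\Sigma$, and let $k\ge2$. For every sufficiently small $\e>0$ there are a $C^k$ Lagrangian submanifold
\[
\Lambda\subset\Big(B_\e\times T^*\R^n,\ \omega_c+\sum_idp_i\wedge dy_i\Big)
\]
and a homeomorphism $\Psi$ from $\Lambda\cap(\cS\times\R^n)$ onto an open neighbourhood of $P$ in $\cM$. Moreover:
\begin{enumerate}
\item The cross section of $\Psi(\xi,y,0)$ is the graph of $\kappa(\xi_\infty)$. This associative belongs to $\cM_{\rm ACyl}$ if and only if $\Phi_t\xi$ converges to $\xi_\infty$ exponentially.
\item Suppose that $\Sigma$ is Morse--Bott. Then $\Lambda$ is smooth, $\cM=\cM_{\rm ACyl}$ near $P$, and this space is locally the zero set of the smooth map $p\colon\Lambda\to\R^n$, where $\dim\Lambda-n=d/2$. If also $n=0$, then taking cross sections embeds a neighbourhood of $P$ as a Lagrangian submanifold of $\cM^{\rm hol}_Z$.
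\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\bL$ is fixed first, then $\e$, and then $T$. Take $T\ge T_1$ so large that $\{t\ge T-1\}$ lies in the cylindrical part of $P_C$ and misses the supports of the $e_i$, and that $\sup_{t\ge T-1}|\alpha|_{1,t}<\e_1$. Constants $C$ are independent of $\e$ and $T$, while constants $C'$ may depend on both. Write $U^T_\xi=U_\xi(\cdot-T)$. Lemma~\ref{lem:phase} gives $\xi_0\in\cS$ such that $z_0:=\alpha-U^T_{\xi_0}$ satisfies $|z_0|_{1,t}\le C'e^{-2\delta t}$.

\medskip\noindent\emph{Step 1: the thickened equation.} For $\xi\in B_\e$ and $w$ in the closed ball of radius $\e$ in $C^{1,\gamma}_{-\delta}$, put
\begin{gather*}
u(\xi,w):=\alpha+\chi_T(U^T_\xi-U^T_{\xi_0})+w,\qquad\hat\fF(u):=\fF(u)+\chi_T\nabla b(\Pi u),\\
\cN(\xi,w):=\hat\fF(u(\xi,w))-Lw .
\end{gather*}
Then $\cN(\xi_0,0)=0$. We estimate $\cN$ slab by slab. For $t\le T$ we have $u-\alpha=w=O(\e)$. For $t\ge T-1$ both $u$ and $\alpha$ are $O(\e)$, by Proposition~\ref{prop:dyn}(ii), and the derivative of the potential term is $O(\e^{1/2})$. Hence
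\begin{equation}\label{eq:N1}
|\partial_w\cN|=|d\hat\fF_u-d\fF_\alpha|\le C\e^{1/2}.
\end{equation}
For $t\ge T+1$ we have $\hat\fF=\hat\fF_0+\fr$, where $\hat\fF_0(u)=-\cJ(u)(\partial_tu-\hat\cV(u))$. Since $\hat\fF_0(U^T_\xi)=0$, on this region
\[
\cN=\int_0^1(d\hat\fF_0)_{U^T_\xi+s(z_0+w)}(z_0+w)\,ds+\fr(u)-Lw .
\]
Together with \eqref{eq:dU}, this gives the following bounds on the slab at $t$, for derivatives of total order at most $k+1$:
\begin{equation}\label{eq:N2}
\begin{gathered}
|\partial^i_\xi\cN|\le C'e^{(i\lambda-\delta)t},\qquad|\partial^i_\xi\partial^l_w\cN|\le C'e^{i\lambda t}\quad(l\ge1),\\
|\partial_\xi\cN(\xi,0)|\le C'e^{(\lambda-2\delta)t}.
\end{gathered}
\end{equation}
By the last bound, $\cN(\xi,0)=O(|\xi-\xi_0|)$ in $C^{0,\gamma}_{-\delta}$.

Given $(\xi,y)$, consider the equation
\begin{equation}\label{eq:thick}
\bL(w,e)=(-\cN(\xi,w),y).
\end{equation}
It says that $u=u(\xi,w)$ satisfies $\hat\fF(u)=e\in E$ and $\inp{u-\alpha}{e_i}_{L^2}=y_i$. Choose $\e$ so small that $C\e^{1/2}\|\bL^{-1}\|\le\frac12$ for each of the weights $-\delta+j\lambda$ with $0\le j\le k+1$. For $(\xi,y)$ in a small open neighbourhood $\cD$ of $(\xi_0,0)$, the contraction principle then gives a unique solution $(w,e)$ with $\|w\|\le\e$, and this solution has $\|w\|\le\e/2$.

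\medskip\noindent\emph{Step 2: regularity in the parameters.} Replace $\cN$ by $(1-\chi_\tau)\cN$ in \eqref{eq:thick}. By the implicit function theorem, the solution $(w^\tau,e^\tau)$ is a $C^{k+1}$ function of $(\xi,y)\in\cD$. Differentiate the equation $j\le k+1$ times. The term containing $\partial_w\cN(\partial^jw^\tau)$ is absorbed by $\bL$ in the weight $-\delta+j\lambda$, by \eqref{eq:N1}. The other terms coming from $\cN$ are cut-offs of
\[
\partial^i_\xi\partial^l_w\cN(\partial^{j_1}w^\tau,\dots,\partial^{j_l}w^\tau),\qquad i+j_1+\dots+j_l=j,\quad j_1,\dots,j_l<j .
\]
By \eqref{eq:N2} and induction they are $O(e^{(j\lambda-\delta)t})$. Thus, uniformly in $\tau$,
\begin{equation}\label{eq:dw}
|\partial^jw^\tau|_{1,t}\le C'e^{(j\lambda-\delta)t},\qquad|\partial^je^\tau|\le C' .
\end{equation}
In the weight $-\delta+\lambda$, the contraction estimate gives $(w^\tau,e^\tau)-(w,e)=O(e^{-\lambda\tau})$. By interpolation, $e$ and the restriction of $w$ to each slab are $C^k$ functions on $\cD$, and they satisfy \eqref{eq:dw} for $j\le k$. From now on $u=u(\xi,w(\xi,y))$.

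\medskip\noindent\emph{Step 3: the Lagrangian.} Write $e=\sum_ip_ie_i+e'$ with $e'\in E'$. Let $\zeta,\zeta'\in\ker de'$ be tangent vectors at a point of $\cD$. Let $a,a'$ be the derivatives of $u$ in these directions, and let $a_0,a_0'$ be those of $U^T_\xi$. Then
\[
d\hat\fF_ua=\sum_idp_i(\zeta)\,e_i,\qquad\inp{a}{e_i}_{L^2}=dy_i(\zeta),
\]
and likewise for $a'$. The derivative of the potential term is symmetric on each slice, so Lemma~\ref{lem:green} holds for $\hat\fF$ on domains bounded by slices. Apply it to $P_C$ truncated at a large $t$. We obtain
\[
\sum_i(dp_i\wedge dy_i)(\zeta,\zeta')=-\bom_{u(t)}\big(a(t),a'(t)\big)+O(e^{(\nu+2\lambda)t}).
\]
We have $u-U^T_\xi=O(e^{-\delta t})$, $a-a_0=O(e^{(\lambda-\delta)t})$ and $a_0=O(e^{\lambda t})$, and similarly for $a'$. Therefore
\[
\bom_{u(t)}(a,a')=\bom_{U^T_\xi(t)}(a_0,a_0')+O(e^{(2\lambda-\delta)t}).
\]
The first term on the right is $\Phi_{t-T}^*\omega_c$ evaluated on $d\xi(\zeta)$ and $d\xi(\zeta')$. By Proposition~\ref{prop:dyn}(i) and (ii), $\Phi_{t-T}^*\omega_c=\omega_c$ on $B_\e$. As $2\lambda<\delta$, letting $t\to\infty$ gives
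\begin{equation}\label{eq:isotropic}
\omega_c+\sum_idp_i\wedge dy_i=0\quad\text{on }\ker de' .
\end{equation}

The map $(\xi,y)\mapsto(\xi,y,p)$ embeds $\cD$ in the symplectic manifold $B_\e\times T^*\R^n$, which has dimension $d+2n$. So \eqref{eq:isotropic} forces $\dim\ker de'\le d/2+n$. Since $\dim\cD=d+n$ and $\dim E'=d/2$, the map $de'$ is surjective. Hence $\{e'=0\}$ is a $C^k$ submanifold of $\cD$ of dimension $d/2+n$. Its image $\Lambda$ is Lagrangian by \eqref{eq:isotropic}. By construction, $\Lambda\cap(\cS\times\R^n)$ is identified with
\[
\mathcal Z:=\{(\xi,y)\in\cD:\ \xi\in\cS,\ e(\xi,y)=0\}.
\]

\medskip\noindent\emph{Step 4: the homeomorphism.} By Proposition~\ref{prop:dyn}(v) and \eqref{eq:dw}, the section $u$ depends continuously on $(\xi,y)\in\mathcal Z$ in the unweighted $C^{1,\gamma}$ norm. At $(\xi_0,0)$ it equals $\alpha$. After shrinking $\cD$, we therefore have $\sup_{t\ge T}|u|_{1,t}<\e_1$ on $\mathcal Z$. Then the potential term vanishes, so $\fF(u)=0$. Also, for $t\ge T+1$,
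\begin{equation}\label{eq:rate}
|u-\kappa(\xi_\infty)|_{1,t}\le C'\big(|\Phi_{t-T}\xi-\xi_\infty|+e^{-\delta t}\big),\qquad|\Pi u(t)-\Phi_{t-T}\xi|\le C'e^{-\delta t}.
\end{equation}
All derivatives of $u$ are bounded. By interpolation, each derivative of $u-\kappa(\xi_\infty)$ on the slab at $t$ is $O(|u-\kappa(\xi_\infty)|_{1,t}^{1/2})$. So $\Psi(\xi,y,0):=\Gamma_u$ defines a continuous map $\mathcal Z\to\cM$, and (i) follows from \eqref{eq:rate}.

Conversely, let $\Gamma_{u'}\in\cM$ satisfy $\sup_{t\ge T}|u'|_{1,t}<\e_1$. Let $\xi'\in\cS$ be given by Lemma~\ref{lem:phase}, and put $w'=u'-u(\xi',0)$ and $y'_i=\inp{w'}{e_i}_{L^2}$. For $t\ge T+1$ we have $w'=(u'-U^T_{\xi'})-z_0$, which is $O(e^{-2\delta t})$ uniformly in $u'$. On compact sets $w'$ depends continuously on $u'$. Hence $w'\in C^{1,\gamma}_{-\delta}$ depends continuously on $u'$.

The conditions $(\xi',y')\in\cD$ and $\|w'\|<\e$ therefore define an open neighbourhood $\mathcal U$ of $P$. On $\mathcal U$ the pair $(w',0)$ solves \eqref{eq:thick}. By uniqueness, $(\xi',y')\in\mathcal Z$ and $\Psi(\xi',y',0)=\Gamma_{u'}$. If we start instead from $\Gamma_{u'}=\Psi(\xi,y,0)$, the uniqueness statement of Lemma~\ref{lem:phase} gives $\xi'=\xi$, and hence $w'=w$ and $y'=y$. So $\Psi\colon\mathcal Z\to\mathcal U$ is a homeomorphism.

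\medskip\noindent\emph{Step 5: the Morse--Bott case.} By Theorem~\ref{thm:ends}, $\cS=B_\e$, and $U_\xi=\kappa(\xi)$ is independent of $t$. The bounds \eqref{eq:N2} then hold to all orders with $\lambda$ replaced by $0$. So $\cN$ is a smooth map into $C^{0,\gamma}_{-\delta}$, and $\Lambda$ is smooth by the implicit function theorem. All trajectories in $B_\e$ are constant, so $\mathcal U\subset\cM_{\rm ACyl}$ by (i). Finally, $\kappa$ identifies $(B_\e,\omega_c)$ with an open subset of $(\cM^{\rm hol}_Z,\bom)$, and the cross section map is $(\xi,y,0)\mapsto\xi$. This proves (ii).
\end{proof}

\begin{remark}
In the Morse--Bott case, Step 4 shows that uniform convergence in $\cM$ is equivalent to convergence of the cross sections together with convergence of the remainders in an exponentially weighted norm. This is the notion of convergence used in \cite{Ber25}, so Theorem~\ref{thm:main}(ii) contains the Kuranishi model obtained there.
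\end{remark}

\begin{example}\label{ex:cyl}
Let $P=\R\times\Sigma\subset\R\times Z$, and let $d=\dim_\R H^0(N\Sigma)$. Expanding in eigensections of $A$ shows that $n=0$. There are two ends, so $\Lambda$ has dimension $d$. If $\Gamma_u\in\cM$ is near $P$, then $f(u(t))$ is nondecreasing and tends to $0$ at both ends. It follows that $u$ is independent of $t$. So near $P$ both $\cM$ and $\cM_{\rm ACyl}$ are the critical set of $W$. This is a manifold of dimension $d$ only if $W=0$. Thus the condition $\xi\in\cS$ cannot be omitted for any curve that is not Morse--Bott.
\end{example}

\section{A slowly converging associative submanifold}

We finish by showing that $\cM\ne\cM_{\rm ACyl}$ in general. The idea is to split a fourfold line in a quintic into two double lines, and to join them by a trajectory in the centre manifold.

\begin{lemma}\label{lem:quintic}
Let $\ell_z=\{x_2=zx_0,\ x_3=zx_1,\ x_4=0\}\subset\C\mathbf P^4$. There is a holomorphic family of smooth quintics $Z_s$, for small $s\in\C$, with the following property. In a fixed neighbourhood of $\ell_0$ in the Grassmannian, the only lines contained in $Z_s$ are $\ell_0$ and $\ell_s$, and for both of them $\dim_\C H^0(N\ell)=1$.
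\end{lemma}

\begin{proof}
Put $q=x_0x_3-x_1x_2$. Let $g_3,g_4$ be generic forms of degrees $3,4$ in the ideal $(x_2,x_3,x_4)$, and define $Z_s$ by the vanishing of
\[
\mathsf F_s=(x_0^3+g_3)\,q+(x_1^4+g_4)\,x_4+x_1x_2^2(x_3-sx_1)^2 .
\]
By Bertini's theorem, $Z_0$ is smooth away from the quadric surface $S=\{q=x_4=0\}$. Along $\ell_0$ we have
\[
d\mathsf F_0=x_0^4\,dx_3-x_0^3x_1\,dx_2+x_1^4\,dx_4\ne0 .
\]
The curve $S\cap Z_0$ does not depend on $(g_3,g_4)$. At a point of it outside $\ell_0$, the covectors $dq$ and $dx_4$ are independent, so $d\mathsf F_0=0$ imposes two independent conditions on $(g_3,g_4)$. Hence $Z_0$ is smooth, and so is $Z_s$ for small $s$.

A line near $\ell_0$ is given by expressing $x_2,x_3,x_4$ as linear forms in $x_0,x_1$. It lies in $Z_s$ when the six coefficients of the restriction of $\mathsf F_s$ vanish. By the formula for $d\mathsf F_0$, the image of the linearization at $\ell_0$, for $s=0$, is spanned by all quintic monomials except $x_0^2x_1^3$. So for small $s$ the other five coefficients cut out a smooth curve in a fixed neighbourhood of $\ell_0$. Since
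\[
\mathsf F_s|_{\ell_z}=z^2(z-s)^2\,x_0^2x_1^3,
\]
this curve is $\{\ell_z\}$, and the scheme of lines is $\{z^2(z-s)^2=0\}$. Its Zariski tangent spaces, which are the spaces $H^0(N\ell)$, have dimension one.
\end{proof}

\begin{theorem}\label{thm:quintic}
There are a smooth quintic $Z$ with a Calabi--Yau structure, two distinct lines $\ell^\pm\subset Z$, and a complete embedded weakly ACyl associative $P\cong\R\times S^2$ in $\R\times Z$, asymptotic to $\R\times\ell^\pm$ as $t\to\pm\infty$. The Hausdorff distance between $\ell^\pm$ and the slice of $P$ at $t$ is at least $1/(C|t|)$ for large $\pm t$. In particular, $P$ is not ACyl.
\end{theorem}

\begin{proof}
\emph{Step 1: the Calabi--Yau structures.} Trivialize the family $Z_s$ smoothly. By Yau's theorem and the implicit function theorem, it carries Calabi--Yau structures $(\omega_s,\Omega_s)$ in the hyperplane class that depend smoothly on $s$. Use the tubular neighbourhood of $\Sigma=\ell_0\subset Z_0$ from Section~\ref{sec:curves} for all $s$. The two lines in $Z_s$ are graphs of sections that tend to $0$ with $s$.

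Multiply $\Omega_s$ by a phase so that the corresponding functional $h$ takes the same value on the two lines. Along some sequence $s_j\to0$ with $s_j\ne0$, these phases converge. We obtain Calabi--Yau structures $(\omega_j,\Omega_j)$ on $Z_{s_j}$ that converge smoothly to a Calabi--Yau structure $(\omega,\Omega)$ on $Z_0$. Apply Section~\ref{sec:ends} to $\Sigma$ and this limit, and fix a small $\e$. Here $K\cong\C$, and $W\ne0$ because $\ell_0$ is isolated.

\medskip\noindent\emph{Step 2: the perturbed centre manifolds.} Define $f_j,h_j,\bom_j,\cV_j$ and $Q_j$ using $(\omega_j,\Omega_j)$, keeping $A,\Pi,b$ and $R$ fixed. The proof of Proposition~\ref{prop:flow} applies to these, with $\mathsf M_j\to\mathsf M$. Also $Q_j\to Q$ uniformly on $\cB$, with derivatives. Proposition~\ref{prop:centre} used only \eqref{eq:Q}, so for large $j$ it yields $c_j$ and $X_j$. The contraction estimate gives $c_j\to c$ uniformly, and \eqref{eq:dU} improves this to convergence in $C^1$.

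As in Proposition~\ref{prop:dyn}, on $B_\e$ the field $X_j$ is the Hamiltonian vector field of $H_j=h_j\circ c_j$ for a symplectic form, and $f_j\circ c_j$ increases strictly along its nonconstant trajectories. Zeros of $X_j$ in $B_\e$ give holomorphic curves of degree one near $\ell_0$. Conversely, the two lines are stationary solutions in $\cB$. By Lemma~\ref{lem:quintic}, $X_j$ therefore has exactly two zeros in $B_\e$, and both tend to $0$. Subtract a constant from $H_j$ so that it vanishes at both. We still have $H_j\to H$ in $C^1$.

\medskip\noindent\emph{Step 3: a connecting trajectory.} By \eqref{eq:compare}, $dH=d\Im(a\xi^m)+O(|\xi|^m)$ with $a\ne0$. So for a small closed disc $D\subset B_\e$ about $0$, we have $H\,\partial_rH>0$ at every critical point of $H|_{\partial D}$. The same holds for $H_j$ when $j$ is large. Fix such a $j$ for which both zeros of $X_j$ lie in the interior of $D$, and put $\Xi=D\cap\{H_j=0\}$.

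The set $\Xi$ is connected. Indeed, $H_j$ has no critical points in $D\setminus\Xi$. Using the boundary condition and a partition of unity, we find a vector field on $D\setminus\Xi$ that strictly decreases $H_j^2$ and points inwards along $\partial D$. Its flow retracts $D$ onto $D\cap\{|H_j|\le\eta\}$ for each $\eta>0$. Thus $\Xi$ is a decreasing intersection of compact connected sets.

The set $\Xi$ meets $\partial D$ transversely, in finitely many points. Away from the two zeros it is a union of trajectory segments of $X_j$. Because $f_j\circ c_j$ is strictly increasing, none of these is periodic, and each end of a segment either lies on $\partial D$ or converges to a zero. For the same reason, the two ends cannot converge to the same zero.

Suppose that no segment joins the two zeros. Then every segment meets $\partial D$, so there are finitely many. One zero, together with the segments converging to it, is then an open and closed subset of $\Xi$ that misses the other zero. This is a contradiction. So some trajectory $\xi(t)$ in $D$ joins the two zeros, which we call $\xi^-$ and $\xi^+$. The graph $P$ of $c_j(\xi(t))$ is a weakly ACyl associative in $\R\times Z_{s_j}$ that joins the two lines.

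\medskip\noindent\emph{Step 4: the rate.} The kernel of $d\cV_j$ at $c_j(\xi^\pm)$ is isomorphic to $H^0(N\ell^\pm)$, so it has real dimension $2$. Each element $a$ of it is a time independent solution of $a=\Pi a+G\,dQ_j\,a$. By the last statement of Proposition~\ref{prop:centre}, $a$ is the derivative at $\xi^\pm$ of the family of solutions in the direction $\Pi a$. So $\Pi$ maps this kernel injectively, hence onto $K$, and the linearized flow at $\xi^\pm$ is the identity.

Therefore $dX_j(\xi^\pm)=0$, and $|X_j(\xi)|\le C|\xi-\xi^\pm|^2$. Integrating gives $|\xi(t)-\xi^\pm|\ge1/(C|t|)$ for large $\pm t$. Since $\xi(t)-\xi^\pm=\Pi\big(c_j(\xi(t))-c_j(\xi^\pm)\big)$, the same lower bound holds for the $C^0$ distance between the two sections, and hence for the Hausdorff distance.
\end{proof}

\end{document}
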